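\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\CS}{CS}

\title{Basic Products and Exclusion:\\ Optimal Learning under Screening without Cost Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which buyers are served when a designer chooses what consumers learn before a monopolist screens them? For binary valuations and weights favoring consumers, \citet{K} describes optimal learning under a restriction on the third derivative of cost, and gives sufficient conditions for a basic product and for exclusion. We remove the restriction and determine when each regime occurs. Every optimum has one separating interval, ending at an efficiently served atom, and at most two isolated basic products. The bound of two is attained, and a basic product never accompanies exclusion. The prior means at which buyers are excluded form a single interval. Inside and above this interval, optimal learning is unique. As the low valuation tends to zero, the mean at which exclusion begins is asymptotically proportional to it, and we identify the constant.
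\end{abstract}

\section{Introduction}

An intermediary that advises consumers also determines the demand that a seller faces. If it wants to help consumers, it must decide what to do with the buyers who receive the worst news. It can leave them optimistic enough that the seller offers them a cheap product, which holds down the prices of better ones. Or it can tell them that their valuation is low and let them go unserved, so that more of the other buyers can receive good news.

\citet{K} studies this choice in the screening model of \citet{MR}. His main theorem concerns a prior on two valuations and a designer who weights consumer surplus more than profit. It shows that optimal learning produces a continuous range of products ending at efficient quality. Below that range there is either one basic product, or an excluded group, or nothing. The theorem leaves two questions open. First, it assumes a curvature condition on cost, which fails for every power cost with exponent between one and two. Second, it gives only sufficient conditions for a basic product and for exclusion. The boundary between them is derived only locally, for quadratic cost and no weight on profit.

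Our first result describes optimal learning without the curvature condition. There is still a single separating range, it still ends at an efficiently served atom, and exclusion still rules out a basic product. Two conclusions change. There may be a second basic product, in which case buyers of the cheaper one know that their valuation is low. Quality may also jump within the separating range. We show that both possibilities occur, so the original statement is false without its hypothesis. A third basic product never occurs, at any weight on profit.

Our second result determines the regime as a function of the prior mean. It is new even under the curvature condition. There are two thresholds, and buyers are excluded between them and nowhere outside them. When the thresholds differ, every optimum has a basic product below the first, and no optimum has one above the second. Participation therefore falls once, discontinuously, and then returns linearly to one. When the low valuation $a$ is small, exclusion begins at a mean of order $a$. The sufficient condition in \citet{K} requires a mean of order $a\log(1/a)$.

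The main difficulty is that the designer's value need not be concave in the prior mean, so an optimum need not maximize a Lagrangian. We count basic products by rescaling the distribution of virtual values. Along these changes the mean and the objective have the same nonlinear terms, with different coefficients, and too many atoms leave room for an improvement. On the separating range we replace concavity by increasing differences, which turn local optimality into a global condition. The thresholds come from two comparisons across priors. One adds buyers at the low valuation. The other carries any gain from a lower atom continuously down to a smaller mean.

\subsection{Related literature}

\citet{RS} introduce buyer-optimal learning under a posted price. \citet{BHM} let a screening seller choose the information and find that finitely many products are offered. \citet{BHW} study segmentation with fixed buyer information.

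The closest paper is \citet{K}, whose model we adopt. Section~\ref{sec:facts} lists the results we take from it. We also adapt three of its techniques: pooling a short block of ranks, varying virtual values under two linear constraints, and bounding the objective by integrating the seller's optimality conditions. That paper credits the second technique to its author's earlier work on market composition. The third is in the spirit of \citet{DM}.

Working with the distribution of virtual values resembles the inverse-allocation approach of \citet{NS}. \citet{A} uses that approach to extend the ironing method of \citet{T} to some nonconcave objectives. In those papers the type distribution is given, whereas here it is the object of choice. We use increasing differences as in \citet{MS}.

\section{Model}
\label{sec:model}

A buyer values quality at $V\in\{a,1\}$, with prior mean $m$ and $0\le a<m<1$. A contract $(x,t)$ gives her $Vx-t$ and gives the seller $t-c(x)$. A designer publicly chooses a signal about $V$, which only the buyer observes. The seller then offers a profit-maximizing menu, and the buyer may decline it. The designer maximizes $J=\CS+\beta\Pi$, consumer surplus plus $\beta\ge0$ times profit.

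\begin{assumption}[Cost]
\label{ass:cost}
The cost $c$ is $C^1$ on $[0,\bar Q]$ and $C^2$ on $(0,\bar Q]$, with $c(0)=c'(0)=0$, $c''>0$ on $(0,\bar Q]$, and $c'(\bar Q)>1$.
\end{assumption}

This is Assumption~1 of \citet{K}, and it is our only assumption on cost. Let $q=(c')^{-1}$ on $[0,1]$ and $\pi(z)=\int_0^zq$, with $q=\pi=0$ at negative arguments. Then $q$ is continuous, and it is $C^1$ with $q'>0$ on $(0,1]$.

\subsection{Learning and screening}

The designer can induce any distribution $G\in\Delta([a,1])$ of posterior means whose mean $\mu(G)$ equals $m$. Let $Q$ be its right-continuous quantile function, so that $Q(0)$ is its \emph{lowest value}. Let $R$ be the least concave majorant of $(1-u)Q(u)$ on $[0,1]$. The ironed virtual value is $\varphi=-R'_+$. It is nondecreasing, and
\[
 R(u)=\int_u^1\varphi,\qquad R(0)=Q(0),\qquad \varphi\le Q\ \text{ a.e.}
\]
Rank $u$ receives quality $q(\varphi(u))$ and is \emph{excluded} if $\varphi(u)\le0$. The designer's payoff is
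\begin{equation}
 J(G)=\int_0^1F(Q(u),\varphi(u))\dd u,\qquad F(y,z):=(y-z)q(z)+\beta\pi(z).
 \label{eq:J}
\end{equation}
It is weakly continuous in $G$ \citep[Section~2.2]{K}. An optimum therefore exists, and we write $V(m)$ for its value. A small two-point spread around $m$ shows that $V(m)>0$. The curvature condition of \citet{K}, which we do not impose, is
\begin{equation}
 F_{zz}(1,z)<0\quad\text{for }0<z<1.
 \label{eq:curv}
\end{equation}

For a price $\theta$ on the mean, put
\[
 L_\theta=J-\theta\mu,\qquad f_\theta(y,z)=F(y,z)-\theta y,\qquad \bar f_\theta(y)=\max_{z\in[0,1]}f_\theta(y,z).
\]
A rank is a \emph{contact} if $R(u)=(1-u)Q(u)$, and $G$ is \emph{regular} if every rank is a contact. Conditioning on the ranks above a contact leaves their virtual values unchanged. Conversely, let $T$ have lowest value $B$ and virtual values at least $z$, and let $z<y<B$. Define
\[
 \langle y,z;T\rangle=(1-r)\delta_y+rT,\qquad r=\frac{y-z}{B-z}.
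\]
The new atom has virtual value $z$, the other virtual values are unchanged, and
\begin{equation}
 L_\theta(\langle y,z;T\rangle)=(1-r)f_\theta(y,z)+rL_\theta(T).
 \label{eq:attach}
\end{equation}

\subsection{Results from earlier work}
\label{sec:facts}

A \emph{face} is a maximal closed interval of positive length on which $R$ is affine. It is \emph{terminal} if it contains rank one, in which case it consists of the buyers at the highest posterior value. The following facts are proved in \citet{K}. The first four use only Assumption~\ref{ass:cost}.

\begin{fact}[Lemmas 1 and 5]
\label{f:faces}
Every rank outside the interiors of the faces is a contact. On any collection of faces $[u_0,u_1]$, replacing $Q$ by nondecreasing functions between $Q(u_0)$ and $R(u)/(1-u)$ leaves $R$ unchanged. If $u<u'<1$ are contacts, lowering $Q$ to $Q(u)$ on $[u,u')$ replaces $R$ by its chord there and leaves it unchanged elsewhere.
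\end{fact}

\begin{fact}[Lemma 4]
\label{f:pure}
For every $\beta\ge0$, an optimal $Q$ is constant on the interior of each nonterminal face with positive virtual value.
\end{fact}

\begin{fact}[Lemma 11 and the proof of Lemma 12]
\label{f:top}
For $\beta<1$, the point mass $\delta_m$ is not optimal. Nor is a distribution whose terminal face is adjacent to another face on which $Q$ is constant.
\end{fact}

\begin{fact}[Lemma 27]
\label{f:zero}
For $\beta<1$ and $a=0$, there is a prior mean at which every optimum has an atom at zero.
\end{fact}

\begin{fact}[Proposition 6 and Section 4.2]
\label{f:quad}
For $\beta=0$ and $c(x)=x^2/2$, there is a prior at which the optimum is unique, has lowest value above $a$, and has a gap in its support.
\end{fact}

We call a face as in Fact~\ref{f:pure} a \emph{basic atom}, and the product sold to it a \emph{basic product}. The function $R(u)/(1-u)$ is strictly increasing on a nonterminal face, so a basic atom is followed by a support gap. It can therefore be \emph{refilled}. That is, Fact~\ref{f:faces} lets us raise the mean by any small $\varepsilon>0$ on this face, which raises $J$ by $q(z)\varepsilon$ if its virtual value is $z$. The quantile is then no longer constant on the face.

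\section{Optimal Learning without Curvature}
\label{sec:structure}

\subsection{The form of an optimum}

\begin{theorem}[Optimal learning for every cost]
\label{thm:structure}
Maintain Assumption~\ref{ass:cost}, and let $\beta\ge0$ and $0\le a<m<1$. Every optimum consists of a lower part and a regular upper part.
\begin{enumerate}
\item[(i)] \emph{The lower part} is one of the following.
\begin{enumerate}
\item[(a)] An excluded atom at $a$.
\item[(b)] One basic atom.
\item[(c)] Empty.
\item[(d)] Two basic atoms, the lower of which is at $a$.
\end{enumerate}
Each of these atoms is followed by a support gap, and each basic atom is also followed by a gap in quality.
\item[(ii)] \emph{The upper part.} If $\beta<1$, its support is an interval $[B,1]$ with $B<1$. It has a positive density on $(B,1)$, where quality is strictly increasing, and its only atom is at one and receives the efficient quality $q(1)$. If $\beta\ge1$, it either has this form or is a point mass. For $\beta<1$, quality tends to $q(1)$ at the top of the interval.
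\end{enumerate}
\end{theorem}

Theorem~1(i) of \citet{K} obtains (a)--(c) for $\beta<1$ under \eqref{eq:curv}. His argument merges two adjacent atoms and uses concavity to show that the seller's response helps the designer. Without concavity the response can hurt, and we use a different change.

Take two adjacent basic atoms and raise the value of the higher one, adjusting the masses so that the seller supplies the same qualities. At an optimum this move must raise the mean. With three atoms there are two such moves. One can be made forward and the other backward, so that the mean is unchanged to first order. The designer's payoff is convex along the combined move, and three atoms cannot be optimal. The same argument applies to two atoms unless the lower one is held in place by the bound $a$.

\subsection{The upper part}

For $\theta<q(1)$, let $z_\theta$ be the least $z\in[0,1]$ with $q(z)\ge\theta$.

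\begin{definition}
\label{def:path}
A regular distribution is a \emph{$\theta$-path} if there are $b\in(0,1)$ and $\xi\in\R$ with the following properties. The virtual value is strictly increasing on $[0,b)$, satisfies $\varphi(0)\ge z_\theta$, and equals one on $[b,1)$. For every $u\in[0,b]$, the value $\varphi(u)$ maximizes
\begin{equation}
 h_u(t):=F(Q(u),t)+A(u)t,\qquad A(u):=\xi+\int_0^u\frac{q(\varphi(v))-\theta}{1-v}\dd v,
 \label{eq:max}
\end{equation}
over $t\in[z_\theta,1]$. Suppose that it maximizes $h_u$ over all of $[0,1]$. Then the path is \emph{free} if $\xi=0$, and \emph{pinned} if $\xi>0$ and its lowest value is $a$.
\end{definition}

The first-order condition for \eqref{eq:max} is the Euler equation of \citet[Proposition~2]{K}. Without curvature that equation can have several roots, and the definition selects among them. On a pinned path, the designer would like to reduce the lowest posterior value but cannot.

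\begin{proposition}[The upper part is a path]
\label{prop:path}
\leavevmode
\begin{enumerate}
\item[(i)] If the upper part of an optimum is not a point mass, it is a $\theta$-path for some $\theta$. Every basic product has quality at most $\theta$. The mean can be changed by any small $\varepsilon$ of either sign, within the upper part, so that $J$ changes by $\theta\varepsilon+o(\varepsilon)$. If the lower part is empty, the path is free or pinned.
\item[(ii)] A free or pinned $\theta$-path with lowest value $B$ is the unique maximizer of $L_\theta$ on $\Delta([B,1])$.
\end{enumerate}
\end{proposition}

\subsection{The role of curvature}

For $\beta<1$, Theorem~\ref{thm:structure} differs from its counterpart under \eqref{eq:curv} by allowing case (d) and by not asserting continuity inside the separating interval. Neither difference can be removed. Let $z^\dagger$ be the largest maximizer of $F(1,\cdot)$ on $[0,1]$. It is below one when $\beta<1$.

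\begin{proposition}[Sharpness]
\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For $\beta=0$, there are a cost satisfying Assumption~\ref{ass:cost} and a prior at which every optimum has two basic products.
\item[(ii)] Let $\beta<1$, and suppose that $F(1,\cdot)$ is not concave on $[z^\dagger,1]$. For every $a$ and all $m$ close enough to one, optimal quality jumps inside the separating interval.
\end{enumerate}
\end{proposition}

The example for (i) starts from a market whose basic product is bought at a posterior value above $a$. We add a first block of quality that is very cheap to produce. A small group of buyers at $a$ then suffices to make the seller offer this block separately, at a price that benefits everyone else.

\section{When Buyers Are Excluded}
\label{sec:regimes}

We now fix $\beta<1$ and vary the prior mean. Among distributions on $[0,1]$ with a positive lowest value, exactly one maximizes $J/\mu$ (Appendix~\ref{app:small}). Denote it by $T_0$, its lowest value by $B_0$, and its mean by $M_0$.

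\begin{theorem}[The regimes]
\label{thm:regimes}
Maintain Assumption~\ref{ass:cost}, and let $0\le\beta<1$ and $0<a<1$. There are thresholds $a<m_1(a)\le m_2(a)<1$ with the following properties.
\begin{enumerate}
\item[(i)] \emph{High means.} For $m>m_2$, the optimum is unique. It is a free path with lowest value above $a$, so everyone is served and there is no basic product.
\item[(ii)] \emph{Intermediate means.} For $m_1<m<m_2$, the unique optimum is
\[
 (1-s)\delta_a+sT_E,\qquad s=\frac{m-a}{m_2-a},
\]
where $T_E$ is a free path that does not depend on $m$. The buyers at $a$ are excluded.
\item[(iii)] \emph{Low means.} For $m<m_1$, every optimum serves everyone. If $m$ is the mean of a pinned path, that path is the unique optimum. Otherwise every optimum has a basic product. The means of pinned paths are bounded away from $a$, and no pinned path exists if $m_1<m_2$.
\item[(iv)] \emph{The thresholds.} If $a>z^\dagger$, then $m_1=m_2$. As $a\downarrow0$,
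\[
 \frac{m_1(a)}{a}\longrightarrow1+\frac{M_0}{B_0},\qquad m_2(a)\longrightarrow M_0.
\]
In particular, $m_1<m_2$ for all sufficiently small $a$.
\end{enumerate}
\end{theorem}

Adding buyers at $a$ never raises the prices paid by the others. The value per unit of mean above $a$, namely $V(m)/(m-a)$, is therefore nonincreasing in $m$. Under exclusion the designer can keep this ratio constant by enlarging the trading group. Once exclusion is optimal, it remains so until the excluded group has disappeared. The harder step is to show that a lower atom cannot return at higher means (Lemma~\ref{lem:upset}).

The limit in (iv) has a simple meaning. The seller excludes the buyers at $a$ only if $sB\ge a$, where $B$ is the lowest value among the others. For small $a$, this reads $m\ge a(1+M_0/B_0)$ to first order. Thus, to first order, the designer chooses exclusion as soon as the seller is willing to exclude. For quadratic cost and $\beta=0$,
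\begin{equation}
 \frac{m_1(a)}{a}\longrightarrow\frac{9+\sqrt5\,e^{-\arctan2}}{4}\approx2.43.
 \label{eq:constant}
\end{equation}
By comparison, Theorem~1(iii) of \citet{K} requires $m\ge2a(1-\log(2a))$.

When $m_1<m_2$, the three regimes occur once each and in order. One might hope that the means with a basic product always form an interval. They do not, so the exception for pinned paths in (iii) cannot be replaced by another threshold.

\begin{proposition}[A basic product can return]
\label{prop:return}
For $\beta=0$, there are a cost satisfying Assumption~\ref{ass:cost}, a value $a>0$, and means $m'<m''<m'''$ such that every optimum has a basic product at $m'$ and $m'''$, and no optimum has one at $m''$.
\end{proposition}

\section{Conclusion}

With a binary prior and weights favoring consumers, a single separating range, efficient quality at the top, and the incompatibility of exclusion with a basic product do not depend on the third derivative of cost. Curvature is needed only to reduce the number of basic products from two to one and to make quality continuous. Exclusion occurs on one interval of prior means. We have not established uniqueness where basic products are offered. Our counting argument rescales the whole upper tail, which can violate the information constraints of a prior with three or more values. The number of basic products under such priors, without curvature, remains open.

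\newpage
\section*{\LARGE Appendix}
\appendix

\section{The lower part}
\label{app:lower}

In Appendices~\ref{app:lower} and~\ref{app:upper}, the weight $\beta\ge0$ is arbitrary unless stated otherwise.

\subsection{Adding and pooling buyers}

\begin{lemma}[Adding buyers at $a$]
\label{lem:mix}
For $G\in\Delta([a,1])$ and $\lambda\in(0,1)$, we have $J(\lambda G+(1-\lambda)\delta_a)\ge\lambda J(G)$. The inequality is strict if $G\ne\delta_a$ serves everyone and has lowest value $a$.
\end{lemma}

\begin{proof}
Let $z\le a$ be the unique solution of $a-z=\lambda\int_0^1(\varphi-z)_+$, and put $I=\{\varphi<z\}$. The line $a-zu$ supports the rescaled copy of $R$ from above. In the mixture, the added buyers and the ranks in $I$ therefore have virtual value $z$, and the other ranks keep theirs. Since $\int_0^1\varphi\ge a$, the equation for $z$ gives $(1-\lambda)(a-z)\ge\lambda\int_I(z-\varphi)$. The profit terms in \eqref{eq:J} weakly increase, so the gain over $\lambda J(G)$ is at least
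\[
 q(z)\Bigl[(1-\lambda)(a-z)+\lambda\!\int_I(Q-z)\Bigr]-\lambda\!\int_I(Q-\varphi)q(\varphi)
 \ \ge\ \lambda\!\int_I(Q-\varphi)[q(z)-q(\varphi)]\ \ge\ 0.
\]
Suppose $\int_0^1\varphi=a$ and $I$ is null. Then $a-z=\lambda(a-z)$, so $\varphi=z=a$ and $G=\delta_a$. Under the hypotheses of the last claim, $I$ thus has positive measure. On it $0<\varphi<z\le Q$, and the gain is positive.
\end{proof}

\begin{lemma}[Pooling a short block]
\label{lem:pool}
Let $E$ be the set of served ranks that lie in no face. For almost every $u\in E$ there is a sequence $h\downarrow0$ along which $u+h\in E$ and the following holds. Lowering $Q$ to $Q(u)$ on $[u,u+h)$ reduces the mean by some $d_h>0$ and reduces $J$ by $[q(\varphi(u))+o(1)]d_h$. At an optimum, $E$ has measure zero below every basic atom.
\end{lemma}

\begin{proof}
Take a density point $u$ of $E$ at which $\varphi$ is differentiable, and take $u+h\in E$. We have $Q(u)>\varphi(u)$, since otherwise $u$ would lie in a terminal face. So $R(v)/(1-v)$ has a positive derivative at $v=u$. It bounds $Q$ from above and equals $Q$ on $E$. Hence $d_h$ lies between two positive multiples of $h^2$.

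By Fact~\ref{f:faces}, pooling replaces $\varphi$ on the block by its average $\bar\varphi$. The loss is
\[
 \int_u^{u+h}[Q-Q(u)]q(\varphi)+\int_u^{u+h}[F(Q(u),\varphi)-F(Q(u),\bar\varphi)].
\]
The first term is $[q(\varphi(u))+o(1)]d_h$. The second is $o(h^2)$, because $\varphi-\bar\varphi$ is $O(h)$ and integrates to zero, and $F(Q(u),\cdot)$ is $C^1$ near $\varphi(u)$.

If such a rank $u$ lay below a basic atom with virtual value $z$, we could pool the block and refill the atom by $d_h$. This preserves the mean and raises $J$, since $q(z)>q(\varphi(u))$.
\end{proof}

\subsection{Rescaling the distribution of virtual values}

Fix an optimum $G$. Let $s(\zeta)$ be the measure of $\{\varphi>\zeta\}$, and let $D(\zeta)=\int_\zeta^1s$. A basic atom with virtual value $z$ has mass $p=s(z-)-s(z)$ and posterior value $z+D(z)/s(z-)$. Its contributions to $\mu$ and $J$ are
\begin{equation}
 zp+D(z)-N\quad\text{and}\quad\beta\pi(z)p+q(z)[D(z)-N],\qquad N=D(z)\frac{s(z)}{s(z-)}.
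 \label{eq:atom}
\end{equation}

Select basic atoms with virtual values $z_1<\dots<z_n$, not necessarily adjacent. For $\lambda\in(0,\infty)^n$, let $s_\lambda=\lambda_ks$ on $[z_k,z_{k+1})$, where $z_{n+1}=\infty$, and let $s_\lambda=s$ below $z_1$. Put $\lambda_0=1$ and $D_\lambda(\zeta)=\int_\zeta^1s_\lambda$. Call $\lambda$ \emph{admissible} if $s_\lambda$ is nonincreasing and one of two conditions holds: either $D_\lambda(z_1)=D(z_1)$, or atom~1 is at the bottom of $G$ and $z_1+D_\lambda(z_1)\ge a$. Monotonicity holds for all $\lambda$ near $\mathbf1=(1,\dots,1)$, because $s$ jumps at each $z_k$.

For admissible $\lambda$, let $G_\lambda$ be the following distribution. Its virtual values have survival function $s_\lambda$. Its quantile is constant on each face with virtual value in $[z_1,z_n]$. It has the same conditional distribution as $G$ above atom $n$, and the same quantile below atom~1. By Fact~\ref{f:faces}, this defines an element of $\Delta([a,1])$.

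By Lemma~\ref{lem:pool}, almost every rank between atoms $1$ and $n$ belongs to a basic atom. For atoms that were not selected, the ratio $s(z)/s(z-)$ in \eqref{eq:atom} does not change, so their contributions are affine in $\lambda$. So are the contributions of the ranks above atom $n$. Therefore
\begin{equation}
 \mu(G_\lambda)=\text{affine}-\sum_kN_k,\qquad
 J(G_\lambda)=\text{affine}-\sum_kq(z_k)N_k,\qquad
 N_k=c_kD_\lambda(z_k)\frac{\lambda_k}{\lambda_{k-1}},
 \label{eq:rescale}
\end{equation}
with constants $c_k>0$. Put $\Phi=J-q(z_n)\mu$. For admissible $\lambda$ near $\mathbf1$,
\begin{equation}
 \mu(G_\lambda)<m\quad\Longrightarrow\quad\Phi(G_\lambda)<\Phi(G).
 \label{eq:star}
\end{equation}
Indeed, refilling atom $n$ restores the mean and leaves $\Phi$ unchanged, and the result is not optimal by Fact~\ref{f:pure}.

Consider a segment of admissible vectors with $\mathbf1$ in its interior. Call it \emph{improving} if the mean has zero derivative at $\mathbf1$, every $N_k$ is convex along it, and some $N_k$ is strictly convex. There is no improving segment. On such a segment the mean would be below $m$ on both sides of $\mathbf1$. But $\Phi=\text{affine}+\sum_k[q(z_n)-q(z_k)]N_k$ would be convex, contradicting \eqref{eq:star} on one side.

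We will use the fact that $x^2/y$ is convex for $y>0$, and strictly convex along any line on which $x/y$ is not constant.

\begin{lemma}[Finitely many basic atoms]
\label{lem:finite}
An optimum has at most three basic atoms. They are adjacent and occupy the lowest served ranks.
\end{lemma}

\begin{proof}
Suppose there are four, and write $D_k=D(z_k)$. Impose $D_\lambda(z_3)=\lambda_2D_3$ and $D_\lambda(z_1)=D_1$, that is,
\[
 \lambda_3(D_3-D_4)+\lambda_4D_4=\lambda_2D_3,\qquad\lambda_1(D_1-D_2)+\lambda_2D_2=D_1.
\]
These equations define a plane through $\mathbf1$. On it, $N_1$ and $N_3$ are affine, $N_2=c_2D_2\lambda_2^2/\lambda_1$, and $N_4=c_4D_4\lambda_4^2/\lambda_3$. The only point of the plane with $\lambda_2=\lambda_1$ and $\lambda_4=\lambda_3$ is $\mathbf1$. So $N_2$ or $N_4$ is strictly convex along each of its lines through $\mathbf1$. On one of these lines the mean has zero derivative, which gives an improving segment. The remaining claims follow from Lemma~\ref{lem:pool}.
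\end{proof}

\begin{lemma}[Two adjacent atoms]
\label{lem:pair}
Select two adjacent basic atoms of an optimum. Let $y_1$ be the value of the lower one, and let $T$ be the conditional distribution above them. Impose $D_\lambda(z_1)=D(z_1)$ and index the family by $t=\lambda_2$. It extends to some $t^+>1$, where the distribution from atom~1 upward is $\langle y_1,z_1;T\rangle$. The function $\Phi$ is affine in $t$ with positive slope. The mean is strictly concave in $t$, has a positive derivative at $t=1$, and exceeds $m$ on $(1,t^+]$.
\end{lemma}

\begin{proof}
The factor $\lambda_1$ is affine and decreasing in $t$. So $N_1$ is affine and $N_2$ is strictly convex, which makes $\Phi$ affine and $\mu$ strictly concave. As $t$ rises, atom~2 shrinks, and it vanishes at $t^+$.

Let $T$ have lowest value $B$ and mean $M$, so $M\ge B>z_2$. At $t^+$, the conditional mean from atom~1 upward exceeds $y_1$ by $(y_1-z_1)(M-y_1)/(B-z_1)$. Now let $t$ fall to the other end $t^-$ of the family. If $y_1>z_2$, atom~1 vanishes there, and the excess is $(y_1-z_2)(M-y_1)/(B-z_2)$. If $y_1\le z_2$, then $t^-=0$, the value of atom~2 tends to $z_2$, and the excess tends to $(y_1-z_1)(z_2-y_1)/(z_2-z_1)$. In both cases $\mu(t^-)<\mu(t^+)$.

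If $\mu'(1)=0$, the family is an improving segment. If $\mu'(1)<0$, then $\Phi$ has negative slope by \eqref{eq:star}, and $\mu(t^-)<\mu(t^+)<m$. Some $t<1$ then has mean $m$ and a larger $\Phi$, contradicting optimality. Thus $\mu'(1)>0$, and $\Phi$ has positive slope by \eqref{eq:star}. Optimality then prevents the mean from returning to $m$ at any $t>1$.
\end{proof}

\subsection{Exclusion and the number of basic atoms}

\begin{lemma}[Value per unit of mean]
\label{lem:ratio}
Let $\rho=V(m)/(m-a)$.
\begin{enumerate}
\item[(i)] Every $G\in\Delta([a,1])$ with $\mu(G)\ge m$ satisfies $J(G)\le\rho[\mu(G)-a]$.
\item[(ii)] Suppose that equality holds, $\mu(G)>m$, and $G$ serves everyone. Then $G$ is optimal at its own mean, has lowest value above $a$, and has no basic atom.
\item[(iii)] If an optimum at $m$ excludes some buyers, they are all at $a$, and the distribution of the served buyers satisfies the hypotheses of (ii).
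\end{enumerate}
\end{lemma}

\begin{proof}
For (i), mix $G$ with $\delta_a$ to obtain mean $m$ and apply Lemma~\ref{lem:mix}.

In (ii), optimality follows from (i), and the strict part of Lemma~\ref{lem:mix} puts the lowest value above $a$. By (i), $G$ maximizes $L_\rho$ among distributions with nearby means. Suppose it has a basic atom, and select only the lowest. By \eqref{eq:rescale}, $L_\rho(G_\lambda)=\text{affine}+[\rho-q(z_1)]c_1D(z_1)\lambda_1^2$ for $\lambda_1$ near one. Hence $\rho\le q(z_1)$. Refilling the atom then does not lower $L_\rho$. The result is optimal at its own mean, contrary to Fact~\ref{f:pure}.

For (iii), let the served buyers have mass $s\in(0,1)$ and distribution $T$, and let the excluded buyers have mean $e\ge a$. The rank $1-s$ is a contact, and $\mu(T)>m$. By (i),
\[
 \rho(m-a)=sJ(T)\le\rho s[\mu(T)-a]=\rho[m-a-(1-s)(e-a)].
\]
Since $\rho>0$, we get $e=a$ and equality for $T$.
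\end{proof}

\begin{lemma}[At most two basic atoms]
\label{lem:two}
An optimum has at most two basic atoms. If it has two, the lower one is at $a$.
\end{lemma}

\begin{proof}
Suppose there are three. Let $e$ and $e'$ be the directions in $\R^3$ in which Lemma~\ref{lem:pair} raises $t$ for the pairs $(1,2)$ and $(2,3)$. Direction $e$ lowers $\lambda_1$ and raises $\lambda_2$ and $D_\lambda(z_2)$. Direction $e'$ lowers $\lambda_2$ and fixes $\lambda_1$ and $D_\lambda(z_2)$. Both fix $D_\lambda(z_1)$ and raise the mean. Choose $\tau>0$ so that the mean has zero derivative along $e-\tau e'$. On this line, $N_1$ is affine and $N_3=c_3D(z_3)\lambda_3^2/\lambda_2$ is convex. The functions $D_\lambda(z_2)$, $\lambda_2$, and $1/\lambda_1$ are positive, strictly increasing, and convex, so $N_2$ is strictly convex. This is an improving segment.

Now suppose there are two, with the lower one above $a$. By Lemma~\ref{lem:ratio} nobody is excluded, so every $\lambda$ near $\mathbf1$ is admissible. The direction $e=(1,1)$ raises both the lowest value and the mass above it, so the mean has a positive derivative along $e$. Let $e'$ be the direction of Lemma~\ref{lem:pair}, and choose $\tau>0$ as before. Along $e-\tau e'$, both $D_\lambda(z_1)$ and $\lambda_1$ strictly increase. So $N_1$ is strictly convex, $N_2$ is convex, and again we have an improving segment.
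\end{proof}

The \emph{upper part} of an optimum is its conditional distribution above the excluded and basic atoms. It has no nonterminal face. It is therefore regular, and its virtual value is strictly increasing on some $[0,b)$ and constant on $[b,1)$, where $0\le b\le1$. It is a point mass exactly when $b=0$.

\section{The upper part}
\label{app:upper}

\subsection{Properties of paths}

Let $T$ be a $\theta$-path with lowest value $B$. Regularity gives $Q'=(Q-\varphi)/(1-u)>0$ almost everywhere on $(0,b)$. So we can index $\varphi$ and $A$ by the posterior value, writing $z(y)$ and $A(y)$ for $y\in[B,1]$. The function $A$ is continuous and strictly increasing. The hazard rate of $T$ on $(B,1)$ is $1/[y-z(y)]$. Let $T_y$ be $T$ conditioned on $[y,1]$, and put $S(y)=L_\theta(T_y)$.

The function $F(y,t)+A(y)t$ has strictly increasing differences. Its maximizers at $y$ are therefore at most $z(y)$, and at least $z(y-)$ if $y>B$. In particular they are below $y$ when $y<1$, and they are unique except at countably many $y$.

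\begin{lemma}[The value of a path]
\label{lem:value}
We have $S'=-A$ and
\begin{equation}
 S(y)=f_\theta(y,z(y))-A(y)[y-z(y)].
 \label{eq:S}
\end{equation}
In particular, a free path has $L_\theta(T)=\bar f_\theta(B)$. Let $G$ have lowest value $v\ge B$. Then $L_\theta(G)\le S(v)$ if the virtual values of $G$ are at least $z_\theta$, or if $T$ is free or pinned.
\end{lemma}

\begin{proof}
Let $H(u)=h_u(\varphi(u))-\theta Q(u)$ on $[0,b]$. As a maximum of uniformly Lipschitz functions, $H$ is Lipschitz, and $H'=[q(\varphi)-\theta]Q'+\varphi A'$ almost everywhere. Since $[q(\varphi)-\theta]Q'=(Q-\varphi)A'$, we obtain
\[
 (H-QA)'=-AQ',\qquad\bigl[(1-u)(H-QA)\bigr]'=-f_\theta(Q,\varphi).
\]
At $u=b$, $H-QA=f_\theta(1,1)$. Integration gives $H-QA=S(Q)$, which proves the two identities.

The maximum condition now reads
\begin{equation}
 f_\theta(y,t)\le S(y)+A(y)(y-t)
 \label{eq:point}
\end{equation}
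for $t\in[z_\theta,1]$. On a free or pinned path it holds for $t\in[0,1]$, and also for $t<0$ because $A\ge0$. Let $Q$, $R$, and $\varphi$ now refer to $G$. Expanding $S$ and $A$ around $v$ gives
\[
 S(Q)+A(Q)(Q-\varphi)=S(v)+A(v)(v-\varphi)-\int_v^1\mathbf1_{\{Q\ge y\}}(\varphi-y)\dd A(y).
\]
We have $\int_0^1\varphi=v$. Also, with $u=G(y-)$,
\[
 \Gamma(y):=\int_{\{Q\ge y\}}(\varphi-y)=R(u)-(1-u)y\ge0.
\]
Consequently
\begin{equation}
 \int_0^1[S(Q)+A(Q)(Q-\varphi)]\dd u=S(v)-\int_v^1\Gamma\dd A\le S(v).
 \label{eq:verify}
\end{equation}
Together with \eqref{eq:point}, this proves the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}(ii)]
Here $S$ is strictly decreasing. By Lemma~\ref{lem:value}, $T$ is a maximizer, and any maximizer $G$ has lowest value $B$. Moreover, \eqref{eq:point} binds at almost every rank of $G$, and $\Gamma=0$ on a dense subset of $(B,1)$. Since $\Gamma$ is left-continuous and $\Gamma(B)=0$, it vanishes on $[B,1]$. An atom of $G$ at $y<1$ would have virtual value below $y$ and would make $\Gamma$ jump. So there is no such atom, and $\varphi=z(Q)$ almost everywhere on $\{Q<1\}$. The identity $\Gamma=0$ becomes
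\[
 \int_{[y,1)}[t-z(t)]\dd G(t)=\int_y^1[1-G(t)]\dd t.
\]
Thus $G$ has the same hazard rate as $T$, and $G=T$.
\end{proof}

\begin{lemma}[Comparing paths]
\label{lem:compare}
Let $T^1$ and $T^2$ be paths with prices $\theta_1\le\theta_2$. For every $y$ in both supports, $T^1_y$ first-order stochastically dominates $T^2_y$. There is at most one free path at each price.
\end{lemma}

\begin{proof}
Put $K_i(y)=J(T^i_y)-\theta_i[\mu(T^i_y)-y]$. Lemma~\ref{lem:value} gives $L_{\theta_1}(T^2_y)\le S_1(y)$, so $K_2\le K_1$. Suppose $z_1(y)>z_2(y)$ at some $y<1$. Both values are then at least $z_{\theta_2}$. By \eqref{eq:S} and \eqref{eq:point},
\[
 F(y,z_1)-A_2(y-z_1)\le K_2\le K_1=F(y,z_1)-A_1(y-z_1),
\]
so $A_2\ge A_1$. Adding the two maximum conditions gives $(A_1-A_2)(z_1-z_2)\ge0$. Hence $A_1=A_2$, and the second path has two maximizers at $y$. This happens for only countably many $y$. So $z_1\le z_2$ almost everywhere, and the hazard rates are ordered.

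At equal prices the tails coincide, and hence so do the functions $A_i=-S_i'$. Since these are strictly increasing, two free paths must start at the same value.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:path}(i)}

Let $T$ be the upper part, with quantile $Q$, virtual value $\varphi$, and $b>0$. With $w(u)=-\log(1-u)$, its lowest value and mean are $B=\int_0^1\varphi$ and $M=\int_0^1w\varphi$. Let $z_-$ be the virtual value of the highest basic atom, or zero if there is none. Replacing $T$ by a distribution with lowest value $B$ and virtual values at least $z_-$ does not affect the lower part. So $T$ maximizes $J$ among such distributions with mean $M$.

For constants $\theta$ and $\xi$, define $A$ and $h_u$ by \eqref{eq:max} on $[0,1)$, and put $\mathcal L=J-\theta M+\xi B$. For another regular distribution, with quantile $\tilde Q$ and virtual value $\tilde\varphi$, Fubini's theorem gives
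\begin{equation}
 \mathcal L(\tilde\varphi)-\mathcal L(\varphi)=\int_0^1[h_u(\tilde\varphi)-h_u(\varphi)]\dd u+\int_0^1(\tilde Q-Q)[q(\tilde\varphi)-q(\varphi)]\dd u.
 \label{eq:exact}
\end{equation}

\paragraph{Multipliers.}
This step follows \citet[Lemma~13]{K}. Let $k$ be $C^1$ with compact support in $(\varphi(0),\varphi(b-))$. For small $|t|$, the profile $\varphi+t\,k\circ\varphi$ is nondecreasing and has the same endpoints. Two nonnegative such directions, with disjoint and ordered supports, have linearly independent effects on $(B,M)$, because $w$ is strictly increasing. The first variation of $J$ vanishes whenever $B$ and $M$ are unchanged. So we can choose $\theta$ and $\xi$ such that $\int h_u'(\varphi)\,k(\varphi)\dd u=0$ for every $k$. Since $\varphi$ is injective on $(0,b)$,
\begin{equation}
 h_u'(\varphi(u))=A+(Q-\varphi)q'(\varphi)-(1-\beta)q(\varphi)=0\quad\text{a.e. on }(0,b).
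 \label{eq:euler}
\end{equation}

Any small change $(\Delta B,\Delta M)$ can thus be produced by two such directions, supported in any given subinterval of $(0,b)$, while $\mathcal L$ changes by $o(|\Delta B|+|\Delta M|)$. We call this a \emph{correction}. It proves the claim about changes in the mean. Refilling a basic atom and correcting the mean shows that its quality is at most $\theta$. If the lower part is empty, we may raise $B$ at fixed $M$, and lower it when $B>a$. In that case $\xi\ge0$, with equality when $B>a$.

Suppose $\tilde\varphi$ is nondecreasing with values in $[z_-,1]$, and $\tilde\varphi-\varphi$ has one sign and is supported on a shrinking interval. The last term of \eqref{eq:exact} is then nonnegative. Correct $B$ and $M$ on a fixed interval elsewhere. With $\|\tilde\varphi-\varphi\|=\int(1+w)|\tilde\varphi-\varphi|$, the correction and its cross terms contribute $o(\|\tilde\varphi-\varphi\|)$. Optimality therefore gives
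\begin{equation}
 \int_0^1[h_u(\tilde\varphi)-h_u(\varphi)]\dd u\le o(\|\tilde\varphi-\varphi\|).
 \label{eq:needle}
\end{equation}

\paragraph{Quality exceeds the price of mean.}
Take a rank $u\in(0,b)$ as in Lemma~\ref{lem:pool}. Raise the mean by $d_h$ with a correction below $u$, which does not alter $Q$ above $u$, and then pool $[u,u+h)$. The gain is $[\theta-q(\varphi(u))+o(1)]d_h$. Hence $q(\varphi)\ge\theta$ almost everywhere. It follows that $z_-\le z_\theta\le\varphi(0)$, that $A$ is strictly increasing, and that $A(u)\to\infty$ as $u\to1$.

\paragraph{The top atom.}
By \eqref{eq:euler}, $A\le q(1)$ on $(0,b)$, so $b<1$. Let $p$ be the value of $\varphi$ on $[b,1)$. If $p<1$, raise $\varphi$ to one on $[1-\delta,1)$. The left side of \eqref{eq:needle} is $(1-p)[q(p)-\theta]\delta\log(1/\delta)+O(\delta)$, and the norm is $O(\delta\log(1/\delta))$. This is a contradiction, so $p=1$.

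\paragraph{The maximum condition.}
Set $\varphi(0-)=z_-$, and call $(\varphi(u-),\varphi(u))$ the \emph{gap} at $u\in[0,b]$. For $t$ in the closure of a nonempty gap, replace $\varphi$ by $t$ on a short interval to the right of $u$, or to its left if $u>0$. By \eqref{eq:needle},
\begin{equation}
 h_u(t)\le h_u(\varphi(u)),\qquad\text{and}\qquad h_u(t)\le h_u(\varphi(u-))\ \text{ if }u>0.
 \label{eq:gap}
\end{equation}
For $t\in(z_-,1)$, let $u(t)=\inf\{u:\varphi(u)>t\}$ and $g(t)=h'_{u(t)}(t)$. Taking one-sided limits in \eqref{eq:euler} shows that $g=0$ outside the gaps. By \eqref{eq:gap}, $g$ integrates to zero over each gap with $u>0$. Applying \eqref{eq:gap} also to the gap containing $t$, if there is one, gives
\[
 \int_t^{\varphi(u_0)}g\ge0\qquad\text{for all }u_0\in[0,b]\text{ and }t\in(z_-,1].
\]
Now $h_u'(t)$ is increasing in $u$, because $Q$ and $A$ are increasing and $q'>0$. So $h'_{u_0}\ge g$ below $\varphi(u_0)$, and $h'_{u_0}\le g$ above it. Therefore
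\[
 h_{u_0}(\varphi(u_0))-h_{u_0}(t)\ge\int_t^{\varphi(u_0)}g\ge0.
\]
By continuity, $\varphi(u_0)$ maximizes $h_{u_0}$ on $[z_-,1]$, which contains $[z_\theta,1]$. So $T$ is a $\theta$-path. If the lower part is empty, then $z_-=0$, and the path is free or pinned. \qed

\subsection{Proof of Theorem~\ref{thm:structure}}

Lemmas~\ref{lem:finite}, \ref{lem:ratio}, and~\ref{lem:two} give the four lower parts and the support gaps. By Fact~\ref{f:top}, the upper part is not a point mass when $\beta<1$. If it is not a point mass, it is a path and has the form in (ii).

Let $\beta<1$. Since one maximizes $h_b$, we have $A(b)\ge(1-\beta)q(1)$. If $\varphi(b-)<1$, the limit of \eqref{eq:euler} would give $A(b)<(1-\beta)q(1)$. So quality tends to $q(1)$.

Distinct faces have distinct virtual values. It thus remains to prove the quality gap between the highest basic atom, with value $y$ and virtual value $z$, and a path $T$ above it. Suppose $z=\varphi(0)$. Then $q(z)=\theta$, so \eqref{eq:S} gives $L_\theta(T)=f_\theta(y,z)-\xi(B-z)$. By \eqref{eq:euler}, $\xi=-F_z(B,z)$. Differentiating \eqref{eq:attach} in the atom's virtual value, with $T$ fixed, gives
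\[
 (1-r)[\xi+F_z(y,z)]=-(1-r)(B-y)q'(z)<0.
\]
Lowering that virtual value slightly and correcting the mean would therefore raise $J$. \qed

\section{The regimes}

Throughout this appendix, $\beta<1$.

\subsection{Free paths}

\begin{lemma}[Priced optima]
\label{lem:priced}
Let $\ell\in[0,1)$, and let $\Psi(\theta)$ be the maximum of $L_\theta$ on $\Delta([\ell,1])$. If $\Psi(\theta)>\bar f_\theta(\ell)$, the maximizer is unique. It is a free $\theta$-path with lowest value above $\ell$.
\end{lemma}

\begin{proof}
Let $G$ be a maximizer. It is not $\delta_\ell$, whose value is $f_\theta(\ell,\ell)$. Nor is it $\delta_1$. Indeed, $F(1,z^\dagger)>F(1,1)$, so \eqref{eq:attach} shows that $\langle y,z^\dagger;\delta_1\rangle$ is better for $y$ near one. Thus $G$ is an optimum for a prior on $\{\ell,1\}$. Its price in Proposition~\ref{prop:path} must be $\theta$, since otherwise a small change in the mean would raise $L_\theta$.

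An atom in its lower part, with value $y$ and virtual value $z$, has either $y=\ell$ or $q(z)\le\theta$. In both cases $f_\theta(y,z)\le\bar f_\theta(\ell)<\Psi(\theta)$. The upper part has value at most $\Psi(\theta)$, so the lower part is empty. Then $\xi\ge0$, and \eqref{eq:S} shows that the lowest value is not $\ell$. So $G$ is free, and it is unique by Lemma~\ref{lem:compare}.
\end{proof}

The hypothesis holds for all sufficiently negative $\theta$, since $\Psi(\theta)\ge\beta\pi(1)-\theta$. We also note that a regular distribution with nonnegative virtual values has $Q'\le1/(1-u)$. Among such distributions, weak convergence implies convergence of the lowest values.

\begin{lemma}[Free paths remain optimal at higher means]
\label{lem:upset}
Suppose a free path $\hat T$ is optimal at the mean $\hat m$. At every $m\in(\hat m,1)$, the optimum is unique and is a free path with lowest value above $a$.
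\end{lemma}

\begin{proof}
Let $\hat T$ have price $\hat\theta$ and lowest value $\ell$, and define $\Psi$ as in Lemma~\ref{lem:priced}. For $\theta<\hat\theta$,
\[
 \Psi(\theta)\ge L_\theta(\hat T)=\bar f_{\hat\theta}(\ell)+(\hat\theta-\theta)\hat m>\bar f_\theta(\ell).
\]
By that lemma and Proposition~\ref{prop:path}(ii), each $\theta\le\hat\theta$ has a unique maximizer $T^\theta$ on $\Delta([\ell,1])$, which is a free path. Uniqueness makes it continuous in $\theta$. Its mean $M(\theta)$ and lowest value $B(\theta)$ are therefore continuous, and
\begin{equation}
 \Psi(\theta)=\bar f_\theta(B(\theta)).
 \label{eq:Psi}
\end{equation}
Comparison with $\delta_1$ shows that $M(\theta)\to1$ as $\theta\to-\infty$. So every $m\in[\hat m,1)$ is the mean of some $T^\theta$, whose payoff is $U(m):=\min_{\vartheta\le\hat\theta}[\Psi(\vartheta)+\vartheta m]$. The function $V-U$ is nonnegative and upper semicontinuous, and it vanishes at $\hat m$.

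Suppose that some optimum at a mean $m''>\hat m$ is not among the $T^\theta$. Choose a maximizer $m'$ of $V-U$ on $[\hat m,m'']$, taking $m'=m''$ if the maximum is zero. Then $m'>\hat m$, and some optimum $G$ at $m'$ is not among the $T^\theta$. Let $M(\theta')=m'$. By the choice of $m'$, the distribution $G$ maximizes $L_{\theta'}$ among distributions on $[a,1]$ with mean in $[\hat m,m']$, and $L_{\theta'}(G)\ge\Psi(\theta')$. We use $G$ to improve on $\hat T$.

\emph{The upper part of $G$.} Call it $T$, and let $B$ be its lowest value. Its price is at least $\theta'$, since otherwise a small reduction in the mean would raise $L_{\theta'}$. If $B\le B(\theta')$, Lemma~\ref{lem:compare} gives
\[
 m'\le\mu(T)\le\mu(T_{B(\theta')})\le M(\theta')=m'.
\]
Equality throughout would force $G=T^{\theta'}$. Hence $B>B(\theta')$. Let $S$ be the value function of the path $T^{\theta'}$. By Lemma~\ref{lem:value}, $L_{\theta'}(T)\le S(B)<\Psi(\theta')$. So $G$ has a nonempty lower part.

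\emph{Reduction to one atom.} Let the lowest atom of $G$ have value $y$ and virtual value $z$, and put $G_1=\langle y,z;T\rangle$. We claim that $\mu(G_1)\ge m'$ and $L_{\theta'}(G_1)\ge\Psi(\theta')$. If $G$ has one lower atom, then $G_1=G$. If it has two, $G_1$ is the endpoint $t^+$ of the family in Lemma~\ref{lem:pair}, so its mean exceeds $m'$. Along that family, $L_{\theta'}=\Phi+[q(z_2)-\theta']\mu$. If $\theta'\le q(z_2)$, this is larger at $t^+$ than at $t=1$. Otherwise it is convex in $t$. Its derivative at $t=1$ is nonnegative, because reducing $t$ lowers the mean. The claim follows in both cases.

By \eqref{eq:attach}, the claim implies
\begin{equation}
 f_{\theta'}(y,z)-\Psi(\theta')\ \ge\ (y-z)\,\frac{\Psi(\theta')-S(B)}{B-y}\ >\ 0.
 \label{eq:gain}
\end{equation}
We have $y<B(\theta')$, since otherwise $G_1$ would be a second maximizer on $\Delta([\ell,1])$. By \eqref{eq:Psi} and \eqref{eq:gain}, $f_{\theta'}(y,z)>f_{\theta'}(B(\theta'),z)$, so $q(z)<\theta'$. The atom can thus be attached to any tail of $T^{\theta'}$.

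\emph{Lowering the mean.} First consider $\langle y,z;T^{\theta'}_x\rangle$ as $x$ falls from $B$ to $B(\theta')$. At $x=B$ its mean is at least $\mu(G_1)\ge m'$, by Lemma~\ref{lem:compare}. The function $S$ is concave and strictly decreasing, with $S(B(\theta'))=\Psi(\theta')$. So $[\Psi(\theta')-S(x)]/(x-y)$ is strictly increasing in $x$. By \eqref{eq:attach} and \eqref{eq:gain}, each of these distributions with $x<B$ has $L_{\theta'}>\Psi(\theta')$.

Next consider $\langle y,z;T^\theta\rangle$ as $\theta$ rises from $\theta'$ to $\hat\theta$. We have $\Psi(\theta)\le\Psi(\theta')-(\theta-\theta')M(\theta)$. As long as $y\le B(\theta)$, it follows that
\[
 f_\theta(y,z)-\Psi(\theta)\ge f_{\theta'}(y,z)-\Psi(\theta')+(\theta-\theta')[M(\theta)-y]>0.
\]
By \eqref{eq:Psi}, $B(\theta)$ therefore never reaches $y$, and $q(z)<\theta$ throughout. So these distributions are well defined, and each has $L_\theta>\Psi(\theta)$. The last has mean below $\hat m$.

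The mean varies continuously along the two families. Some member thus has mean $\hat m$ and satisfies $J>\Psi(\theta)+\theta\hat m\ge J(\hat T)$ for its price $\theta$. This contradicts the optimality of $\hat T$. Every optimum at $m>\hat m$ is therefore some $T^\theta$ with $\theta<\hat\theta$. Two of these with the same mean and payoff maximize the same $L_\theta$, and so coincide.
\end{proof}

\subsection{Exclusion and low means}

\begin{lemma}[Exclusion persists]
\label{lem:excl}
Suppose an optimum at $m$ excludes some buyers, and put $\rho=V(m)/(m-a)$. Its upper part $T_E$ is a free $\rho$-path that is optimal at its own mean $M_E>m$. At each $m'\in(m,M_E)$, the unique optimum is the mixture of $T_E$ with an excluded atom at $a$. If $B_E$ is the lowest value of $T_E$, then
\begin{equation}
 m\ge a+a(M_E-a)/B_E.
 \label{eq:lower}
\end{equation}
Moreover, $a\le z^\dagger$, and no pinned path exists.
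\end{lemma}

\begin{proof}
Consider a distribution other than $\delta_1$ that satisfies the hypotheses of Lemma~\ref{lem:ratio}(ii). By Proposition~\ref{prop:path} it is a free path. Its price is $\rho$, because it maximizes $L_\rho$ among distributions with nearby means. By Lemma~\ref{lem:compare}, there is only one such distribution, and it is $T_E$.

For $m'\in(m,M_E)$, Lemmas~\ref{lem:mix} and~\ref{lem:ratio}(i) give $V(m')=\rho(m'-a)$. The served buyers of any optimum at $m'$ then satisfy the hypotheses of Lemma~\ref{lem:ratio}(ii), so their distribution is $T_E$. The other buyers are excluded and are at $a$.

At $m$, the served mass is $s=(m-a)/(M_E-a)$. The excluded atom has virtual value $(a-sB_E)/(1-s)\le0$, which is \eqref{eq:lower}.

Let $z$ be the lowest virtual value of $T_E$. Since $L_\rho(T_E)=-\rho a$, Lemma~\ref{lem:value} gives
\[
 \rho(B_E-a)=F(B_E,z)=\max_{t\in[0,1]}F(B_E,t).
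\]
The middle term is at least $\rho(B_E-z)$, so $a\le z$. By increasing differences, $z\le z^\dagger$. Taking $t=a$ gives $\rho\ge q(a)$. A pinned $\theta$-path would have $\theta<q(a)\le\rho$, since its lowest virtual value is below $a$. Lemma~\ref{lem:value}, applied to that path, would give $L_\theta(T_E)\le S(B_E)\le\bar f_\theta(B_E)$. But
\[
 L_\theta(T_E)=\bar f_\rho(B_E)+(\rho-\theta)M_E>\bar f_\theta(B_E).\qedhere
\]
\end{proof}

\begin{lemma}[Means close to $a$]
\label{lem:low}
If $a>0$, every optimum has a nonempty lower part when $m$ is close enough to $a$.
\end{lemma}

\begin{proof}
Otherwise there are optimal free or pinned paths with means tending to $a$. They converge to $\delta_a$, and their prices have upper limit at most $q(a)$. By Proposition~\ref{prop:path}(ii),
\[
 J(G)-q(a)[\mu(G)-a]-\beta\pi(a)\le0
\]
for every $G$ with lowest value above $a$. By continuity this holds on all of $\Delta([a,1])$.

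Take $T$ with two support points $B<1$ and $1$, and with virtual values above $a$. Then $J(T)>q(a)[\mu(T)-B]+\beta\pi(B)$. For $G=\langle a,z;T\rangle$ with $z\uparrow a$, the mass $r$ of $T$ tends to zero. By \eqref{eq:attach}, the left side above is
\[
 r\bigl\{J(T)-q(a)[\mu(T)-B]-\beta[\pi(a)+q(a)(B-a)]\bigr\}+o(r).
\]
The expression in braces is positive because $\pi$ is convex, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regimes}(i)--(iii)}

Let $m_2$ be the infimum of the means at which a free path is optimal. Lemma~\ref{lem:priced} with $\ell=a$ gives $m_2<1$, and Lemma~\ref{lem:low} gives $m_2>a$. Part (i) is Lemma~\ref{lem:upset}.

If no optimum ever excludes, set $m_1=m_2$. Otherwise let $m_1$ be the infimum of the means at which some optimum does. For any such mean $m$, Lemma~\ref{lem:excl} shows that a free path is optimal at $M_E$ and at no mean in $(m,M_E)$. By (i), $M_E=m_2$. The optimum just below $m_2$ is unique, so $T_E$ does not depend on $m$. This proves (ii), and \eqref{eq:lower} gives $m_1>a$.

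For $m<m_1$, no optimum excludes and none is a free path. Each optimum therefore has a basic atom or is a pinned path. By Proposition~\ref{prop:path}(ii), a pinned path is the unique optimum at its mean. The last sentence of (iii) follows from Lemmas~\ref{lem:low} and~\ref{lem:excl}. \qed

\subsection{Proof of Theorem~\ref{thm:regimes}(iv)}
\label{app:small}

The claim for $a>z^\dagger$ follows from Lemma~\ref{lem:excl}.

\paragraph{The distribution $T_0$.}
Apply Fact~\ref{f:zero} and Lemma~\ref{lem:excl} at $a=0$. They give a free path $T_0$ with price $\rho_0>0$ and $L_{\rho_0}(T_0)=0$. Define $\sigma=-\bar f_{\rho_0}$ on $[0,B_0]$ and $\sigma=0$ above $B_0$. On $[0,B_0]$ this function is concave and vanishes at both ends. Since $0\le\max_zF(y,z)\le yq(y)$, we have $\sigma(y)=\rho_0y-o(y)$ near zero. Hence $\sigma>0$ on $(0,B_0)$.

Extend the functions $S$ and $A$ of $T_0$ by zero on $[0,B_0]$. Then \eqref{eq:point} holds with slack at least $\sigma(y)$, and \eqref{eq:verify} remains valid. Thus
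\begin{equation}
 J(G)-\rho_0\mu(G)\le-\E_G[\sigma(Y)]\qquad\text{for all }G\in\Delta([0,1]).
 \label{eq:slack}
\end{equation}
So $J/\mu\le\rho_0$. A distribution that attains this ratio and has a positive lowest value is supported in $[B_0,1]$. By Proposition~\ref{prop:path}(ii), it is $T_0$. By compactness, distributions converge to $T_0$ whenever their supports are bounded away from zero and their ratios tend to $\rho_0$.

\paragraph{The upper bound on $m_1$.}
Fix $\kappa>1+M_0/B_0$, and choose $x\in(0,B_0)$ with $\kappa>1+M_0/x$. Let $m=\kappa a$. For small $a$, mixing $T_0$ with $\delta_a$ gives
\begin{equation}
 V(m)\ge\rho_0(m-a).
 \label{eq:bench}
\end{equation}
Suppose that, along a sequence $a\downarrow0$, some optimum $G$ serves everyone. Let $p$ be its mass above $x$, so $p=O(a)$. By \eqref{eq:slack} and \eqref{eq:bench}, $\E_G[\sigma(Y)]\le\rho_0a$. By concavity, $\sigma(y)\ge\sigma(a)+\gamma(y-a)$ on $[a,x]$, for a constant $\gamma>0$ and all small $a$. Since $(1-p)\sigma(a)=\rho_0a-o(a)$, we obtain
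\[
 \E_G\bigl[(Y-a)\mathbf1_{\{Y\le x\}}\bigr]=o(a).
\]
So the lowest value of $G$ is $a+o(a)$. The buyers at or below $x$ contribute $a+o(a)$ to the mean. They contribute $o(a)$ to $J$, because $F(y,z)\le aq(a)+q(1)(y-a)$.

Let $G'$ be $G$ conditioned on $(x,1]$. By Theorem~\ref{thm:structure}, the rank $1-p$ is a contact. Therefore
\[
 p\,\mu(G')=(\kappa-1)a+o(a),\qquad pJ(G')\ge\rho_0(\kappa-1)a-o(a).
\]
It follows that $G'\to T_0$, and so $p/a\to(\kappa-1)/M_0$. But $R$ is decreasing when everyone is served, so $px\le R(1-p)\le R(0)=a+o(a)$. This gives $\kappa\le1+M_0/x$, a contradiction. For small $a$, every optimum at $\kappa a$ thus excludes some buyers, and $m_1(a)\le\kappa a$.

\paragraph{The lower bound.}
By \eqref{eq:bench}, the price of $T_E$ is at least $\rho_0$. Its support therefore lies in $[z_{\rho_0},1]$, where $z_{\rho_0}>0$, and its ratio $J/\mu$ is at least $\rho_0(1-a/m_2)$. Hence $T_E\to T_0$, so $m_2\to M_0$ and $B_E\to B_0$. Now \eqref{eq:lower} gives $\liminf m_1(a)/a\ge1+M_0/B_0$. \qed

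\section{Examples}

\subsection{Proof of Proposition~\ref{prop:sharp}(ii)}

For $m$ near one, the optimum is one of the free paths $T^\theta$ in the proof of Lemma~\ref{lem:upset}, and $\theta\to-\infty$ as $m\to1$. Its lowest value $B$ tends to one, because $\bar f_\theta(B)\ge\beta\pi(1)-\theta$. Its lowest virtual value maximizes $F(B,\cdot)$, so it is at most $z^\dagger$.

Suppose quality is continuous along a sequence $m\to1$. Then each $t\in(z^\dagger,1)$ is the virtual value at some posterior value $y$, with $y\to1$. By the maximum condition, $F(y,\cdot)$ lies below its tangent at $t$. In the limit, so does $F(1,\cdot)$. Hence $F(1,\cdot)$ is concave on $[z^\dagger,1]$, contrary to the hypothesis. \qed

Such costs exist for every $\beta<1$. It suffices to add to $q(z)=z$ a smooth bump supported in $(1/(2-\beta),1)$, with small $C^1$ norm and a large second derivative.

\subsection{Quadratic paths}
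\label{app:quad}

Let $\beta=0$ and $q(z)=z_+$. The following profiles appear in \citet[Lemma~32]{K}. For $\theta\in(0,1)$ and $\chi\in(0,\pi/2)$, put $b=1-e^{-2\chi}$ and $\eta=\chi+\frac12\log(1-u)$, and on $[0,b]$ let
\[
 \varphi=\theta+(1-\theta)e^{-\eta}\cos\eta,\qquad Q=\varphi+(1-\theta)e^{-\eta}\sin\eta.
\]
Differentiation gives $(1-u)Q'=Q-\varphi$ and $(1-u)(2\varphi-Q)'=\varphi-\theta$. Since $F(y,\cdot)$ is concave on $[0,1]$, this is a $\theta$-path with $A=2\varphi-Q$, and the maximum condition holds on $[0,1]$. Writing $B=Q(0)$,
\begin{equation}
 \xi=\theta-(1-\theta)e^{-\chi}(\sin\chi-\cos\chi)
 =B-\frac{2(1-B)e^{-\chi}\sin\chi}{1-e^{-\chi}(\cos\chi+\sin\chi)}.
 \label{eq:xi}
\end{equation}
The mean is $\theta+2(1-\theta)e^{-\chi}\sin\chi+(1-\theta)e^{-2\chi}$. By \eqref{eq:S}, the conditions $\xi=0$ and $L_\theta=0$ give $\tan\chi=2$, $B_0=4\theta$, and $M_0=\theta(5+\sqrt5e^{-\chi})$. This proves \eqref{eq:constant}.

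\subsection{Adding a cheap block of quality}

Keep $\beta=0$, and write $J_0$ for the objective under quadratic cost. For $\Lambda>2$, choose a $C^1$ function $q_\Lambda$ on $[-\Lambda,1]$ with positive derivative such that
\[
 q_\Lambda(-\Lambda)=0,\qquad q_\Lambda(-\Lambda/2)\ge1-1/\Lambda,\qquad q_\Lambda(z)=1+z\ \text{ on }[0,1].
\]
Extend it by zero below $-\Lambda$, and let $J_\Lambda(G)=\int(Q-\varphi)q_\Lambda(\varphi)$. The map $y\mapsto(y+\Lambda)/(1+\Lambda)$ acts in the same way on posterior values and virtual values. It turns $J_\Lambda/(1+\Lambda)$ into the objective \eqref{eq:J} for a cost satisfying Assumption~\ref{ass:cost}. All our results therefore apply to $J_\Lambda$, and we work in the original units.

Since $q_\Lambda(z)\le1+z_+$ and $\int(Q-\varphi)=\mu(G)-Q(0)$,
\begin{equation}
 J_\Lambda(G)\le J_0(G)+\mu(G)-Q(0).
 \label{eq:up}
\end{equation}
Conversely, fix $G$ with mean below one, and let $0\le\ell\le Q(0)$. For large $\Lambda$, mix $G$ with mass $2/\Lambda$ at $\ell$ and with the mass at one that preserves its mean. Call the result $G^{\Lambda,\ell}$. Its concavified revenue curve lies below $\ell+u\Lambda/2$, so its virtual values are at least $-\Lambda/2$. As $\Lambda\to\infty$, continuity of $J_0$ gives
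\begin{equation}
 J_\Lambda(G^{\Lambda,\ell})\ge J_0(G)+\mu(G)-\ell-o(1),
 \label{eq:down}
\end{equation}
uniformly in $\ell$.

Fix a prior at which $J_0$ has a unique optimum $G_0$, and let $G_\Lambda$ be any optimum of $J_\Lambda$. Comparing \eqref{eq:up} with \eqref{eq:down} at $\ell=a$ shows that
\begin{equation}
 G_\Lambda\to G_0\ \text{ weakly, and the lowest value of }G_\Lambda\text{ tends to }a.
 \label{eq:limit}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(i)]
Take the prior in Fact~\ref{f:quad}. Suppose that, along a sequence $\Lambda\to\infty$, some optimum $G_\Lambda$ has at most one lower atom. By \eqref{eq:limit}, the value of that atom tends to $a$, which is below the support of $G_0$. Its mass therefore tends to zero, and the upper parts converge to $G_0$. Each upper part is regular, so its function $(1-u)Q(u)$ is concave. The limiting quantile is then continuous on $(0,1)$. But $G_0$ has a support gap. So for large $\Lambda$, every optimum is in case (d) of Theorem~\ref{thm:structure}.
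\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:return}]
In Appendix~\ref{app:quad}, take $\chi=\pi/3$ and the price $\hat\theta>0$ that makes $\xi=0$. Let $a$ be the lowest value of this free path. The last expression in \eqref{eq:xi} is strictly increasing in $\chi$ on $(\pi/4,\pi/2)$. Raising $\chi$ slightly while adjusting $\theta$ to keep $B=a$ therefore gives a pinned path $P$. Let $m''$ be its mean.

Fix $\theta_0\in(0,\hat\theta)$. As in the proof of Lemma~\ref{lem:upset}, $J_0-\theta_0\mu$ has a unique maximizer $G_0$ on $\Delta([a,1])$, a free path with lowest value above $a$. Let $m'''$ be its mean. Since $P$ is the unique optimum of $J_0$ at $m''$, Lemma~\ref{lem:upset} gives $m''<m'''$.

The distribution $P$ is also a pinned path for $J_\Lambda$, with its price and its function $A$ both raised by one. Indeed, for $t\in[-\Lambda,1]$,
\[
 (y-t)q_\Lambda(t)+(1+A)t\le y+(y-t_+)t_++At_+,
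\]
with equality when $t\ge0$. So $P$ is the unique optimum of $J_\Lambda$ at $m''$, and it has no basic product. By Lemma~\ref{lem:excl}, no optimum of $J_\Lambda$ excludes buyers at any mean. By Lemma~\ref{lem:low}, every optimum has a basic product at some $m'\in(a,m'')$.

It remains to consider $m'''$. Suppose that, along a sequence $\Lambda\to\infty$, some optimum $G_\Lambda$ at $m'''$ has no basic product. It is then a free or pinned path, with price $\theta_\Lambda$ and lowest value $\ell_\Lambda$. By \eqref{eq:limit}, $G_\Lambda\to G_0$, while $\ell_\Lambda$ tends to $a$ and not to the lowest value of $G_0$. By the remark after Lemma~\ref{lem:priced}, the lowest virtual value of $G_\Lambda$ is eventually negative. Hence $\theta_\Lambda\le q_\Lambda(0)=1$.

Since $\theta_0>0$, the optimum $G$ of $J_0$ at a mean slightly above $m'''$ has $J_0(G)>J_0(G_0)$. Its lowest value is above $a$, by Lemma~\ref{lem:upset}. Proposition~\ref{prop:path}(ii) gives
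\[
 J_\Lambda(G^{\Lambda,\ell_\Lambda})\le J_\Lambda(G_\Lambda)+\mu(G)-m'''.
\]
By \eqref{eq:up} and \eqref{eq:down}, this yields $J_0(G)\le J_0(G_0)$ in the limit, a contradiction. For large $\Lambda$, every optimum at $m'''$ therefore has a basic product.
\end{proof}

\end{document}
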